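\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\dt}{\delta_{top}}
\newcommand{\ct}{\chi_{top}}
\newcommand{\Pack}{\operatorname{Pack}}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}

\begin{center}
{\Large\bf Topological Free Entropy of Orthogonal Sums:\\[2mm]
a Gap Theorem and a Question of Voiculescu}
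\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract: } We show that a topological free entropy dimension less than $1$ always has the form $1-1/d$, where the integer $d$ depends only on the C$^*$ algebra. As an application, we remove the stability hypothesis from the Hadwin--Shen formula for orthogonal sums, and extend the formula to sums whose summands have an AF common quotient. For such sums of $n$-tuples, $n\ge2$, we also prove the maximum formula for topological free entropy that Voiculescu asked about. Both formulas fail for general sums: there are $n$-tuples of dimension $0$, generating quasidiagonal algebras, whose orthogonal sum has dimension $n$.

\vspace{0.2cm}\noindent{\bf Keywords:} Topological free entropy, orthogonal sum, MF trace

\vspace{0.2cm}\noindent{\bf 2020 Mathematics Subject Classification:} Primary 46L54, Secondary 46L05

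\section{Introduction}

Voiculescu \cite{Voi} attached to a self-adjoint tuple $x=(x_1,\ldots,x_n)$ in a unital C$^*$ algebra a topological free entropy $\ct(x)$ and a topological free entropy dimension $\dt(x)$. They measure the sets of matrix tuples on which polynomials have nearly the same norms as on $x$. Such matrices exist exactly when the unital algebra $C^*(x)$ is MF. One of his questions is whether
\begin{equation}\label{question}
\ct(x\oplus y)=\max\{\ct(x),\ct(y)\},
\end{equation}
where $x\oplus y=(x_1\oplus y_1,\ldots,x_n\oplus y_n)$.

Hadwin and Shen \cite{HS} studied the corresponding problem for the dimension. Let $\A=C^*(x)$ and $\B=C^*(y)$ be MF, and put $s=\dt(x)$ and $t=\dt(y)$. Their main theorem assumes that $x\oplus y$ generates $\A\oplus\B$. It gives $\dt(x\oplus y)=\max\{s,t\}$ when $s\ge1$ or $t\ge1$. When $s,t<1$, it gives
\begin{equation}\label{HSformula}
\dt(x\oplus y)=\frac{st-1}{s+t-2},
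\end{equation}
provided that $x$ and $y$ are \emph{stable}. Stability is a lower bound on covering numbers, uniform in the scale, along all multiples of one matrix size.

Li, Hadwin, Li and Shen \cite{LHLS} then introduced MF traces and their common kernel $\J_{MF}(\A)$. Write $d(\A)=\dim\A/\J_{MF}(\A)$. They showed that $\dt(x)=1-1/d(\A)$ if $d(\A)<\infty$. They also showed that $\dt(x)\ge1$ if the number of classes of finite dimensional irreducible representations of $\A$ is zero or infinite. We settle the remaining case, and obtain for every MF algebra $\A=C^*(x)$ (see {\bf Theorem \ref{gap}})
$$
\min\{\dt(x),1\}=1-\frac1{d(\A)}.
$$
So the only values of $\dt$ below $1$ are $0,\frac12,\frac23,\ldots$, and $\min\{\dt,1\}$ does not depend on the generators. The cutoff $1$ cannot be raised: by Elliott, Li and Niu \cite{ELN1,ELN2}, $C_r^*(\mathbb F_2)$ has generating pairs of dimension $2$ and of dimension arbitrarily close to $1$.

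For arbitrary $x$ and $y$, the algebra $C^*(x\oplus y)$ is the pullback of $\A$ and $\B$ over a \emph{common quotient} $\D$ (Section 2.4). The generation hypothesis of \cite{HS} says that $\D=0$. Let $d_0(\D)$ be the sum of the squared dimensions of the finite dimensional irreducible representations of $\D$. Our main result is the following.

\medskip
\noindent{\bf Theorem \ref{main}: } Suppose that $\A$ and $\B$ are MF and $\D$ is AF (possibly zero).

\noindent(1) If $s\ge1$ or $t\ge1$, then $\dt(x\oplus y)=\max\{s,t\}$.

\noindent(2) If $s<1$ and $t<1$, then
$$
\frac1{1-\dt(x\oplus y)}=\frac1{1-s}+\frac1{1-t}-d_0(\D).
$$
\noindent(3) If $n\ge2$, then \eqref{question} holds.
\medskip

For $\D=0$, part (2) is \eqref{HSformula} with no stability assumption. Some condition on $\D$ is necessary, and the answer to Voiculescu's question is negative in general.

\medskip
\noindent{\bf Theorem \ref{counter}: } For every $n\ge2$ there are self-adjoint $n$-tuples $x,y$, generating quasidiagonal C$^*$ algebras, such that
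$$
\dt(x)=\dt(y)=0,\qquad \dt(x\oplus y)=n,
$$
and $\ct(x)=\ct(y)=-\infty<\ct(x\oplus y)$.
\medskip

Two ingredients of this example are borrowed. The first is the use of a Kazhdan group that is conjugate to a proper subgroup of itself, to obtain a hyperlinear trace that is not MF. It comes from the recent constructions of non-MF groups, which followed OpenAI's non-sofic group; see Eckhardt \cite{Eck} and the appendix of \cite{FSS}. The second is that tracial approximations on a cone can be improved to norm approximations. This is due to Brown, Carri\'on and White \cite{BCW} and Shulman \cite{Shu}, and goes back to \cite{VoiQD}.

Section 2 collects definitions and standard estimates. In Section 3 we decompose microstates along ideals and prove the gap theorem. Section 4 contains the formulas for orthogonal sums, and Section 5 the counterexample. References to \cite{HS} are to the arXiv text; we have not seen the revised version mentioned in \cite{LHLS}.

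Throughout, tuples are self-adjoint, $\|x\|=\max_i\|x_i\|$, and $C^*(x)$ includes the unit.

\section{Definitions and preliminaries}

\subsection{Packing numbers and volumes}
Let $\M_k$ be the $k\times k$ complex matrices, with normalized trace $\tau_k$, associated norm $\|\cdot\|_2$ and unitary group $\U(k)$. For $\Sigma\subset(\M_k^{sa})^n$, let $\Pack(\Sigma,\omega)$ be the largest size of a subset of $\Sigma$ with mutual operator norm distances at least $\omega$. Such a subset is an $\omega$-net of $\Sigma$. Volumes refer to the inner product $\operatorname{Tr}(ST)$, and we put
$$
\chi_k(\Sigma)=k^{-2}\log\vol(\Sigma)+\tfrac n2\log k .
$$
A Euclidean ball of radius $\rho$ in $\mathbb R^N$ has volume at most $(2\pi\mathrm e\rho^2/N)^{N/2}$. There is a universal $C_0\ge1$ such that the following hold for $0<\eta\le1$.
\begin{itemize}
\item[(E1)] If $k=k_1+k_2$, there is a set of at most $(C_0/\eta)^{2k_1k_2}$ unitaries $V$ such that every element of $\U(k)$ is within $\eta$ of some $V(W_1\oplus W_2)$ with $W_i\in\U(k_i)$.
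\item[(E2)] A $\|\cdot\|_2$-ball of radius $\eta$ meets $\U(k)$ in a set of Haar measure at most $(C_0\eta)^{k^2}$.
\item[(E3)] In a real subspace of $\M_k^{sa}$ of dimension $N$, the set $\{\|T\|\le\eta\}$ has volume at least $\frac12\big(\eta/(C_0\sqrt k)\big)^N$.
\end{itemize}
For (E1) and (E2) see \cite{Sza}; both are also used in \cite{HS}. For (E3), a standard Gaussian vector in $\M_k^{sa}$ has expected operator norm at most $\frac12C_0\sqrt k$. By Jensen's inequality, so does one in any subspace. The ball of radius $C_0\sqrt k$ in the subspace therefore has Gaussian measure, and hence volume, at least $\frac12$.

\begin{lemma}\label{thick}
Let $0<\eta\le1$ and $l_m\le k_m$, with $l_m\to\infty$ and $l_m/k_m\to1$. Let $\Sigma_m\subset(\M_{l_m}^{sa})^n$ be compact, let $T_m\in(\M_{k_m}^{sa})^n$, and let $\Sigma_m'$ be the closed $\eta$-neighborhood of $T_m+(\Sigma_m\oplus0)$. Then $\limsup_m\chi_{k_m}(\Sigma'_m)\ge\limsup_m\chi_{l_m}(\Sigma_m)$.
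\end{lemma}
\begin{proof}
Apply (E3) to the matrices whose upper left $l_m\times l_m$ block is zero. Fubini's theorem gives
$$
k_m^2\chi_{k_m}(\Sigma_m')\ge l_m^2\chi_{l_m}(\Sigma_m)+n(k_m^2-l_m^2)\log(\eta/C_0)-n\log2 .
$$
Now divide by $k_m^2$.
\end{proof}

\subsection{Microstates, entropy and dimension}
Enumerate the noncommutative polynomials in $n$ variables over $\mathbb Q+i\mathbb Q$ as $P_1,P_2,\ldots$, starting with the variables. For $r\ge n$, the spaces of \emph{norm-microstates} and \emph{semi-microstates} are
\begin{align*}
\Gamma^{top}(x;k,r)&=\{X\in(\M_k^{sa})^n:\ \big|\|P_j(X)\|-\|P_j(x)\|\big|\le1/r\text{ for }j\le r\},\\
\Gamma(x;k,r)&=\{X\in(\M_k^{sa})^n:\ \|P_j(X)\|\le\|P_j(x)\|+1/r\text{ for }j\le r\}.
\end{align*}
Semi-microstates have norm at most $\|x\|+1$. They are preserved by unitary conjugation, direct sums, and restriction to reducing subspaces. We regard $\Gamma(x;0,r)$ as a point of volume $1$. Since polynomials are Lipschitz on bounded sets, for each $r$ and all small $\eta$, independently of $k$,
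\begin{equation}\label{nbhd}
\text{the closed $\eta$-neighborhood of $\Gamma(x;k,2r)$ lies in $\Gamma(x;k,r)$.}
\end{equation}
The same is true of $\Gamma^{top}$.

\begin{definition}[\cite{Voi}]
If $C^*(x)$ is MF, let
\begin{align*}
\ct(x)&=\inf_r\limsup_{k\to\infty}\chi_k(\Gamma^{top}(x;k,r)),\\
\dt(x)&=\limsup_{\omega\to0^+}\ \inf_r\ \limsup_{k\to\infty}\frac{\log\Pack(\Gamma^{top}(x;k,r),\omega)}{-k^2\log\omega}.
\end{align*}
\end{definition}
Covering numbers give the same dimension. As Voiculescu observed, \emph{both quantities can be computed with $\Gamma$ in place of $\Gamma^{top}$}, and we always do so. Indeed, for fixed $X^0\in\Gamma^{top}(x;k_0,2r)$, the map $X\mapsto X\oplus X^0$ embeds $\Gamma(x;k,2r)$ isometrically in $\Gamma^{top}(x;k+k_0,2r)$. This proves the claim for $\dt$, and with \eqref{nbhd} and Lemma \ref{thick} it proves it for $\ct$.

If $a>\dt(x)$, then for each small $\omega$ there are $r$ and $K$ such that
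\begin{equation}\label{alll}
\Pack(\Gamma(x;l,r),\omega)\le K\omega^{-al^2}\qquad\text{for all }l\ge0 .
\end{equation}
For $R\ge\|x\|+1$ and $\omega\le1$, comparison of volumes gives
\begin{equation}\label{crude}
(5\omega/\sqrt k)^{-nk^2}\vol\Gamma(x;k,r)\le\Pack(\Gamma(x;k,r),\omega)\le(3R/\omega)^{nk^2}.
\end{equation}
In particular, $\ct(x)>-\infty$ implies $\dt(x)=n$.

\subsection{Ultraproducts and MF traces}
Let $\gamma$ be a free ultrafilter on $\mathbb N$. We write $\Q$ for a C$^*$ algebra ultraproduct $\prod^\gamma\M_{k_m}$, where the $k_m$ are any positive integers. It has the trace $\tau_\gamma=\lim_\gamma\tau_{k_m}$ and the ideal $\J=\{a:\tau_\gamma(a^*a)=0\}$. Projections and unitaries in $\Q$ lift to sequences of projections and unitaries. If $\tau_\gamma(p)>0$ for a projection $p$, then $p\Q p$ is again such an ultraproduct, with trace $\tau_\gamma/\tau_\gamma(p)$.

A bounded sequence of tuples $X_m$ defines a unital $*$-homomorphism $C^*(x)\to\Q$, $x\mapsto[(X_m)]$, exactly when, for every $r$, $X_m\in\Gamma(x;k_m,r)$ for $\gamma$-almost all $m$.

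\begin{definition}[cf.\ \cite{LHLS}]
An MF trace on $\A$ is a trace $\tau_\gamma\circ\pi$, where $\pi:\A\to\Q$ is a unital $*$-homomorphism. The ideal $\J_{MF}(\A)$ consists of the $a$ with $\tau(a^*a)=0$ for all MF traces $\tau$. Put
$$
d(\A)=\dim\A/\J_{MF}(\A),\qquad d_0(\A)=\sum_\rho(\dim\rho)^2,
$$
where $\rho$ runs over the classes of finite dimensional irreducible representations.
\end{definition}
The normalized trace of a finite dimensional representation is MF, so every such representation vanishes on $\J_{MF}(\A)$. Hence
\begin{equation}\label{dd0}
d(\A)=d_0(\A)\qquad\text{whenever }d(\A)<\infty .
\end{equation}

We use Kirchberg's $\varepsilon$-test \cite[Lemma 3.1]{KR} in the following form. Consider countably many conditions $P(e)=0$ or $\tau_\gamma(P(e))=c$ on a positive contraction $e\in\Q$, where the $P$ are noncommutative polynomials with coefficients in $\Q$. If each finite subsystem has arbitrarily good approximate solutions, then the whole system has a solution. The next lemma is a standard consequence.

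\begin{lemma}\label{unit}
Let $\I$ be an ideal of a separable unital C$^*$ algebra $\CC$, let $\pi:\CC\to\Q$ be a unital $*$-homomorphism, and let $\tau=\tau_\gamma\circ\pi$. There is a positive contraction $e\in\Q\cap\pi(\CC)'$ such that $e\pi(a)=\pi(a)$ for $a\in\I$, $e\pi(c)=0$ whenever $\I c=0$, and $\tau_\gamma(e)=\tau_\gamma(e^2)=\|\tau|_\I\|$.
\end{lemma}
\begin{proof}
By separability these are countably many conditions. The image of a quasicentral approximate unit of $\I$ solves them approximately.
\end{proof}

\subsection{The common quotient}
Let $\A=C^*(x)$ and $\B=C^*(y)$ be MF, and let $z=x\oplus y$. Then $\CC=C^*(z)\subset\A\oplus\B$ is MF. The ideals
$$
\I_1=\CC\cap(\A\oplus0),\qquad\I_2=\CC\cap(0\oplus\B)
$$
satisfy $\I_1\I_2=0$, $\CC/\I_2=\A$ and $\CC/\I_1=\B$. We call $\D=\CC/(\I_1+\I_2)$ the common quotient. Its dimension is the codimension of $\CC$ in $\A\oplus\B$. Semi-microstates of $x$ or of $y$ are semi-microstates of $z$, so
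\begin{equation}\label{lower}
\dt(z)\ge\max\{\dt(x),\dt(y)\},\quad\ct(z)\ge\max\{\ct(x),\ct(y)\}.
\end{equation}

\section{Topological free entropy dimension below $1$}

In this section we determine $\min\{\dt(x),1\}$. The main step is to replace the element $e$ of Lemma \ref{unit} by a projection.

\subsection{Some lemmas}

\begin{lemma}\label{split}
Let $\I_1,\I_2$ be ideals of a separable unital C$^*$ algebra $\CC$ such that $\I_1\I_2=0$ and $\D=\CC/(\I_1+\I_2)$ is AF. Let $\pi:\CC\to\Q$ be a unital $*$-homomorphism and $\tau=\tau_\gamma\circ\pi$. Then there is a projection $p\in\Q\cap\pi(\CC)'$ with
$$
(1-p)\pi(\I_1)=0,\qquad p\,\pi(\I_2)=0,\qquad\tau_\gamma(p)=\|\tau|_{\I_1}\| .
$$
\end{lemma}
\begin{proof}
Suppose first that $\D$ is finite dimensional, with matrix units $f^l_{ab}$, where $l$ labels the simple summands. Let $\mathcal N\subset\Q$ be the two-sided annihilator of $\pi(\I_1+\I_2)$. It is a bimodule over $\pi(\CC)$ and both actions factor through $\D$. So $fw$ and $wf$ make sense for $f\in\D$ and $w\in\mathcal N$.

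Take $e$ from Lemma \ref{unit} for $\I_1$. It acts as $1$ on $\pi(\I_1)$ and as $0$ on $\pi(\I_2)$. Hence $\varphi(e)\in\mathcal N\cap\pi(\CC)'$ for $\varphi\in C_0(0,1)$, and $\varphi\mapsto\varphi(e)f^l_{11}$ is a $*$-homomorphism for each $l$. If we identify $[0,1)$ with the circle, this map is given by the functional calculus of a unitary of $\Q$. Lift that unitary to unitary matrices and apply Borel functional calculus to the lifts. This extends the map to a $*$-homomorphism $\Phi_l$ from the bounded Borel functions on $[0,1)$ to $\Q$.

Let $\varphi_0(t)=t-t^2$. Let $\psi(t)=-t$ for $t<\frac12$ and $\psi(t)=1-t$ for $t\ge\frac12$. Then $\psi=\varphi_0\psi_0$ with $\psi_0$ bounded, and
\begin{equation}\label{psi}
\psi^2+(2t-1)\psi=\varphi_0,\qquad\psi^2\le\varphi_0 .
\end{equation}
Put $w_l=\Phi_l(\psi)$. From $w_l=\Phi_l(\varphi_0)\Phi_l(\psi_0)=\Phi_l(\psi_0)\Phi_l(\varphi_0)$ we get
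$$
w_l\in\mathcal N,\qquad f^l_{11}w_l=w_l=w_lf^l_{11},\qquad ew_l=\Phi_l(t\psi)=w_le .
$$
Define the self-adjoint element
$$
w=\sum_{l,a}f^l_{a1}w_lf^l_{1a}\in\mathcal N .
$$
It commutes with $e$. It commutes with $\pi(\CC)$, because $f^l_{ab}w=f^l_{a1}w_lf^l_{1b}=wf^l_{ab}$. Moreover,
$$
w^2=\sum_{l,a}f^l_{a1}w_l^2f^l_{1a},\qquad\sum_{l,a}f^l_{a1}\Phi_l(\varphi_0)f^l_{1a}=e-e^2 .
$$
So \eqref{psi} gives $w^2+(2e-1)w=e-e^2$ and $w^2\le e-e^2$. The equality says that $p=e+w$ is a projection. The inequality gives $\tau_\gamma(w^2)=0$, whence $\tau_\gamma(p)=\tau_\gamma(e)$. Since $w\in\mathcal N$, $p$ acts on $\pi(\I_1)$ and $\pi(\I_2)$ as $e$ does.

In general, $\D$ is the closure of an increasing union of unital finite dimensional subalgebras. Their preimages $\CC_j$ contain $\I_1+\I_2$ and have dense union in $\CC$. The first part gives a projection for each $\CC_j$, and the $\varepsilon$-test then gives one for $\CC$.
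\end{proof}

The following lemma extends \cite[Lemma 4.2]{HS}, which treats $\D=0$. We use the notation of Section 2.4, with $R=\|z\|+1$ and $C_1=4RC_0$.

\begin{lemma}\label{matrix}
Suppose that $\D$ is AF. Given $r$ and $0<\eta\le1$, there are $r'$ and sets $\mathcal V(k_1,k_2)\subset\U(k_1+k_2)$ of size at most $(C_1/\eta)^{2k_1k_2}$ with the following property. For every $k$ and $Z\in\Gamma(z;k,r')$ there are $k_1,k_2\ge0$ with $k_1+k_2=k$ and
$$
X\in\Gamma(x;k_1,r),\qquad Y\in\Gamma(y;k_2,r),\qquad V\in\mathcal V(k_1,k_2)
$$
such that $\|V^*ZV-X\oplus Y\|\le\eta$. If all MF traces of $\CC$ vanish on $\I_1$, we may also require $k_1\le\eta k$.
\end{lemma}
\begin{proof}
By (E1) at scale $\eta/(4R)$, it suffices to obtain the error $\eta/2$ with an arbitrary unitary $V$. If this is impossible, choose a counterexample $Z_m\in\Gamma(z;k_m,m)$ for each $m\ge n$. These define $\pi:\CC\to\Q$. Take $p$ from Lemma \ref{split} and lift it to projections $p_m$. Let $X_m$ and $Y_m$ be the compressions of $Z_m$ to the range and the kernel of $p_m$.

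Since $p$ commutes with $\pi(z)$, we have $\lim_\gamma\|Z_m-X_m\oplus Y_m\|=0$. The $*$-homomorphism $p\pi(\cdot)$ factors through $\CC/\I_2=\A$, so $\lim_\gamma\|P(X_m)\|\le\|P(x)\|$ for every polynomial $P$. Likewise $\lim_\gamma\|P(Y_m)\|\le\|P(y)\|$. Under the extra hypothesis, $\lim_\gamma\tau_{k_m}(p_m)=0$. Thus $\gamma$-almost every $Z_m$ has a decomposition of the required kind, a contradiction.
\end{proof}

Take $\eta=\omega$ and replace $X,Y$ by points of $\omega$-nets. This covers $\Gamma(z;k,r')$ by balls of radius $2\omega$, and so
\begin{multline}\label{count}
\Pack(\Gamma(z;k,r'),5\omega)\\
\le\sum_{k_1+k_2=k}\Big(\frac{C_1}\omega\Big)^{2k_1k_2}\Pack(\Gamma(x;k_1,r),\omega)\,\Pack(\Gamma(y;k_2,r),\omega).
\end{multline}
Under the extra hypothesis, only the terms with $k_1\le\omega k$ are needed.

\subsection{Upper bound}
The next result is from \cite{LHLS}. We include a short derivation from \eqref{count}.

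\begin{proposition}\label{finite}
If $\A=C^*(x)$ is MF and $d=d(\A)<\infty$, then $\dt(x)=1-1/d$.
\end{proposition}
\begin{proof}
Let $y$ be the image of $x$ in $\A/\J_{MF}(\A)$. Any generating tuple of a $d$-dimensional C$^*$ algebra has dimension $1-1/d$ \cite[Theorem 5.1]{HS}, so $\dt(y)=1-1/d$. Polynomials have the same norms on $z=x\oplus y$ as on $x$. Thus $\dt(x)\ge1-1/d$ by \eqref{lower}.

Under the identification $\CC=\A$ we have $\I_1=\J_{MF}(\A)$ and $\I_2=0$, so the extra hypothesis holds. Let $a>1-1/d$. By \eqref{alll}, \eqref{crude} and \eqref{count}, for each small $\omega$ there are $r'$ and $K$ with
$$
\Pack(\Gamma(x;k,r'),5\omega)\le K(k+1)(C_1/\omega)^{2\omega k^2}(3R/\omega)^{n\omega^2k^2}\omega^{-ak^2}
$$
for all $k$. Hence $\dt(x)\le a$.
\end{proof}

\subsection{Lower bound}
Estimates of the following type are well known; compare \cite[Section 5]{LHLS}. A crude one is enough here.

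\begin{lemma}\label{orbit}
Let $\tau$ be an MF trace on an MF algebra $\A=C^*(x)$. Let $b\in\pi_\tau(\A)''$ be self-adjoint, with distribution $\mu$. Then $\dt(x)\ge1-2\sum_t\mu(\{t\})^2$.
\end{lemma}
\begin{proof}
Let $\beta>\sum_t\mu(\{t\})^2$. Choose $\theta>0$ such that $\mu\times\mu$ gives mass less than $\beta$ to the closed strip $\{|t-t'|\le\theta\}$. This is a weakly open condition on $\mu$. By Kaplansky's density theorem it holds for the distribution of $P(x)$, for some self-adjoint polynomial $P$. Since $\tau$ is MF, for each $r$ it also holds for the distribution of $T=P(X)$, for some $X\in\Gamma(x;k,r)$. Taking multiples of $X$ makes $k$ arbitrarily large.

We may assume $T=\operatorname{diag}(\lambda_1,\ldots,\lambda_k)$. The span $\mathcal W$ of the matrix units $e_{ij}$ with $|\lambda_i-\lambda_j|\le\theta$ has real dimension at most $2\beta k^2$. Let $L>0$ be a Lipschitz constant for $P$ on tuples of norm at most $\|x\|+1$. Take $\omega$ so small that $\rho=L\omega/\theta\le\frac12$, and put
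$$
S=\{U\in\U(k):\|UXU^*-X\|<\omega\}.
$$
For $U\in S$ we have $\|UT-TU\|_2\le L\omega$. So $U$ is within $\rho$, in $\|\cdot\|_2$, of its orthogonal projection onto $\mathcal W$. The unit ball of $(\mathcal W,\|\cdot\|_2)$ has a $\rho$-net of size at most $(3/\rho)^{2\beta k^2}$. By (E2), the Haar measure of $S$ is at most $(3/\rho)^{2\beta k^2}(2C_0\rho)^{k^2}$.

If $\{U_iXU_i^*\}$ is a maximal $\omega$-separated subset of the unitary orbit of $X$, the sets $U_iS$ cover $\U(k)$. Therefore
$$
\Pack(\Gamma(x;k,r),\omega)\ge(\rho/3)^{2\beta k^2}(2C_0\rho)^{-k^2}.
$$
As $L$ and $\theta$ do not depend on $r$ or $\omega$, we get $\dt(x)\ge1-2\beta$.
\end{proof}

\begin{proposition}\label{infinite}
If $\A=C^*(x)$ is MF and $d(\A)=\infty$, then $\dt(x)\ge1$.
\end{proposition}
\begin{proof}
Suppose that $\rho_1,\ldots,\rho_N$ are inequivalent finite dimensional irreducible representations of $\A$. The average of their normalized traces is MF. Lemma \ref{orbit}, applied to the element equal to $j$ in the $j$th summand, gives $\dt(x)\ge1-2/N$. So we may assume that there are only finitely many such classes.

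Let $\I$ be the intersection of their kernels, with $\I=\A$ if there are none. Since $\A/\I$ is finite dimensional and $d(\A)=\infty$, some MF trace $\tau=\tau_\gamma\circ\pi$ is nonzero on $\I$. Apply Lemma \ref{split} with $\I_1=\I$ and $\I_2=0$. Then
$$
\sigma(a)=\tau_\gamma(p\pi(a))/\tau_\gamma(p)
$$
is an MF trace on $\A$, and $\sigma|_\I=\tau|_\I/\|\tau|_\I\|$ has norm $1$. Hence $\pi_\sigma(\I)$ is weakly dense in the finite von Neumann algebra $M=\pi_\sigma(\A)''$.

If $M$ had a minimal projection, it would have a matrix algebra as a direct summand. This would give a finite dimensional irreducible representation of $\A$ that does not vanish on $\I$. So $M$ is diffuse, and contains a self-adjoint element whose distribution has no atoms. Lemma \ref{orbit} finishes the proof.
\end{proof}

\subsection{Conclusion}
Propositions \ref{finite} and \ref{infinite} give the gap theorem, with $1/\infty=0$.

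\begin{theorem}\label{gap}
If $\A=C^*(x)$ is MF, then $\min\{\dt(x),1\}=1-1/d(\A)$. In particular, if $\dt(x)<1$, then $1/(1-\dt(x))$ is the integer $d(\A)=d_0(\A)$, and all finite generating tuples of $\A$ have the same dimension.
\end{theorem}

\section{Orthogonal sums with an AF common quotient}

In this section we keep the notation of Section 2.4 and assume that $\D$ is AF. Put $s=\dt(x)$ and $t=\dt(y)$.

\subsection{Upper bound for the dimension}
With \eqref{count} available, the counting is that of \cite[Proposition 4.1]{HS}.

\begin{proposition}\label{dimupper}
We have $\dt(z)\le\max\{s,t,1\}$.
\end{proposition}
\begin{proof}
Let $a>\max\{s,t,1\}$, so that $2k_1k_2+ak_1^2+ak_2^2\le ak^2$ when $k_1+k_2=k$. By \eqref{alll} and \eqref{count}, for each small $\omega$ there are $r'$ and $K$ with
$$
\Pack(\Gamma(z;k,r'),5\omega)\le K^2(k+1)C_1^{k^2}\omega^{-ak^2}
$$
for all $k$. Hence $\dt(z)\le a$.
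\end{proof}

\subsection{Both dimensions less than $1$}

\begin{proposition}\label{small}
If $s,t<1$, then $d(\CC)$ and $d_0(\D)$ are finite, and
$$
d(\CC)=\frac1{1-s}+\frac1{1-t}-d_0(\D).
$$
\end{proposition}
\begin{proof}
By Theorem \ref{gap}, $d(\A)=1/(1-s)$ and $d(\B)=1/(1-t)$. Let $\tau_\gamma\circ\pi$ be an MF trace on $\CC$ and take $p$ from Lemma \ref{split}. The maps $p\pi$ and $(1-p)\pi$ factor through $\A$ and $\B$. So the trace is a convex combination of MF traces pulled back from $\A$ and $\B$. It therefore vanishes on the kernel of
$$
\CC\to\A/\J_{MF}(\A)\oplus\B/\J_{MF}(\B),
$$
and $d(\CC)<\infty$.

Since $\I_1\I_2=0$, every irreducible representation of $\CC$ factors through $\A$ or through $\B$. It factors through both exactly when it factors through $\D$. Thus $d_0(\CC)+d_0(\D)=d_0(\A)+d_0(\B)$, and \eqref{dd0} gives the formula.
\end{proof}

\subsection{Upper bound for the entropy}

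\begin{proposition}\label{entropy}
If $n\ge2$, then $\ct(z)\le\max\{\ct(x),\ct(y)\}$.
\end{proposition}
\begin{proof}
Let $a$ be a real number larger than the right side. Choose $r$ and $K$ such that $\Gamma(x;l,r)$ and $\Gamma(y;l,r)$ have volume at most $K\mathrm e^{al^2}l^{-nl^2/2}$ for all $l\ge0$. Here and below, a power with exponent $0$ is $1$. Choose $\eta\le1$ such that \eqref{nbhd} holds for $x$ and $y$, and
$$
10^nC_1\eta^{n-1}\le\mathrm e^a .
$$
This is where $n\ge2$ is used. Take $r'$ from Lemma \ref{matrix} for $2r$ and $\eta$.

Let $Z\in\Gamma(z;k,r')$. For some $k_1,k_2$ and $V\in\mathcal V(k_1,k_2)$, the diagonal blocks of $V^*ZV$ lie in $\Gamma(x;k_1,r)$ and $\Gamma(y;k_2,r)$, and the off-diagonal blocks have norm at most $\eta$. The off-diagonal part of each coordinate lies in a real space of dimension $N=2k_1k_2$. Its squared Euclidean norm is at most $2\eta^2\min\{k_1,k_2\}\le2\eta^2N/k$. So it lies in a ball of volume at most $(6\eta/\sqrt k)^N$. It follows that $k^{nk^2/2}\vol\Gamma(z;k,r')$ is at most
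$$
K^2\sum_{k_1+k_2=k}\mathrm e^{a(k_1^2+k_2^2)}\Big(\frac k{k_1}\Big)^{nk_1^2/2}\Big(\frac k{k_2}\Big)^{nk_2^2/2}\big(6^nC_1\eta^{n-1}\big)^{2k_1k_2}.
$$
Now $(k/k_i)^{k_i^2}\le\mathrm e^{k_1k_2}$ for $i=1,2$, and $6\sqrt{\mathrm e}<10$. Each summand is therefore at most $\mathrm e^{ak^2}$, and $\ct(z)\le a$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{main}
Let $x,y$ be $n$-tuples generating MF algebras, and suppose that their common quotient $\D$ is AF. Put $s=\dt(x)$ and $t=\dt(y)$.
\begin{enumerate}
\item If $s\ge1$ or $t\ge1$, then $\dt(x\oplus y)=\max\{s,t\}$.
\item If $s,t<1$, then $\dt(x\oplus y)<1$ and
$$
\frac1{1-\dt(x\oplus y)}=\frac1{1-s}+\frac1{1-t}-d_0(\D).
$$
In particular, \eqref{HSformula} holds whenever $x\oplus y$ generates $C^*(x)\oplus C^*(y)$.
\item If $n\ge2$, then $\ct(x\oplus y)=\max\{\ct(x),\ct(y)\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
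Parts (1) and (3) follow from \eqref{lower} and Propositions \ref{dimupper} and \ref{entropy}. Part (2) follows from Proposition \ref{small} and Theorem \ref{gap}.
\end{proof}

\section{Failure of the formulas for general orthogonal sums}

In this section we construct a path $z(t)$, $0\le t\le2$, of $n$-tuples. Each half of the path has only one MF trace, a character, while the whole path has finite entropy.

We use Voiculescu's theorem \cite{VoiQD} that a C$^*$ algebra is quasidiagonal if its identity map is homotopic to a $*$-homomorphism factoring through a quasidiagonal algebra. Quasidiagonality passes to subalgebras and minimal tensor products, and for separable algebras it implies MF \cite{BO}.

\subsection{Some lemmas}
The mechanism of the first lemma is that of the non-MF groups cited in the introduction \cite{Eck,FSS}. We need it inside a quasidiagonal algebra, so we give a full proof.

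\begin{lemma}\label{seed}
There are a quasidiagonal C$^*$ algebra $\E=C^*(u_1,u_2)$ with $u_1\ge2$, and a self-adjoint polynomial $H$ with $h=H(u_1,u_2)\ge0$, such that:
\begin{itemize}
\item[(a)] $\tau(h)>0$ for every MF trace $\tau$ on $\E$;
\item[(b)] for some ultraproduct $\Q$ with $k_m\to\infty$, there is a unital $*$-homomorphism $\theta:\E\to\Q/\J$ with $\theta(h)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The group $\Lambda=\mathbb Z^3\rtimes SL_3(\mathbb Z)$ has property (T) \cite{BHV}. Let $G$ be the group of affine maps of $\mathbb R^3$ generated by $\Lambda$ and the dilation $w$ by $2$. Conjugation by $w$ restricts to the endomorphism $\alpha(\xi,a)=(2\xi,a)$ of $\Lambda$. In the group $\langle\Lambda,w\mid wgw^{-1}=\alpha(g)\rangle$, every element is conjugate to some $gw^l$ with $g\in\Lambda$. Such an element is trivial as an affine map only if $l=0$ and $g=1$. So this is a presentation of $G$.

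Being finitely generated and linear, $G$ is residually finite. Let $\E_0$ be the completion of $\mathbb CG$ in the supremum norm over the unitary representations with finite image. It is residually finite dimensional, hence quasidiagonal. The canonical trace of $G$ is a pointwise limit of normalized characters of such representations, so $\E_0$ maps onto $C_r^*(G)$.

Let $\E_1$ be the universal C$^*$ algebra generated by a unital copy of $\E_0$ and a self-adjoint contraction $b$ commuting with $\alpha(\Lambda)$. The homotopy $b\mapsto tb$ shows that $\E_1$ is quasidiagonal. Write $g_\xi$ for translation by $\xi$, and put
$$
h_1=(b-b^2)^2+\Big(1-\sum_{\xi\in\{0,1\}^3}g_\xi bg_\xi^{-1}\Big)^2 .
$$
We first prove (a) and (b) for $\E_1$ and $h_1$.

\emph{Proof of (a).} Let $\pi:\E_1\to\Q$ be a unital $*$-homomorphism, and lift each $\pi(g)$, $g\in G$, to unitaries $U_m(g)$. On the Hilbert space $\mathcal H_m=(\M_{k_m},\|\cdot\|_2)$ we have $\|\operatorname{Ad}U-\operatorname{Ad}U'\|\le2\|U-U'\|$. Hence $\Pi(g)=[(\operatorname{Ad}U_m(g))]$ is a unitary representation of $G$ in the finite C$^*$ algebra $\widehat\Q=\prod^\gamma B(\mathcal H_m)$.

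By property (T), the full algebra $C^*(\Lambda)$ contains a projection which acts in every representation as the projection onto the invariant vectors. Let $q\in\widehat\Q$ be its image, and let $q'=\Pi(w)q\Pi(w)^*$. In every representation of $\widehat\Q$, $q'$ projects onto the $\alpha(\Lambda)$-invariant vectors. So $q\le q'$, and finiteness forces $q=q'$.

Now let $\widehat\Q$ act on the Hilbert space ultraproduct of the $\mathcal H_m$. The vector defined by $\pi(b)$ is $\alpha(\Lambda)$-invariant, hence $\Lambda$-invariant. That is, $\pi(gbg^{-1})-\pi(b)\in\J$ for all $g\in\Lambda$. If $\tau_\gamma(\pi(h_1))$ were $0$, the image of $b$ in $\Q/\J$ would be both a projection and the scalar $\frac18$. This proves (a).

\emph{Proof of (b).} Fix $m$. Let $F$ be the reduction of $\Lambda$ modulo $2^m$, and let $\lambda$ be the representation of $\Lambda$ on $\ell^2(F)$ by left translation. On $\bigoplus_{j=0}^{m-1}\ell^2(F)$ put
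$$
\rho_m(g)=\bigoplus_{j=0}^{m-1}\lambda(\alpha^j(g)),\qquad(W_m\zeta)_j=\zeta_{j+1\bmod m}.
$$
Then $W_m\rho_m(g)W_m^*$ and $\rho_m(\alpha(g))$ differ in at most one of the $m$ blocks. So these matrices define a representation of $G$ in $\Q/\J$, with $k_m=m|F|$.

The trace of $\rho_m(g)W_m^l$ is zero for $0<|l|<m$. For $g\ne1$, the number of $j<m$ with $\alpha^j(g)$ trivial in $F$ stays bounded as $m\to\infty$. Thus $\tau_\gamma$ induces the canonical trace of $G$. Since $\tau_\gamma$ is faithful on $\Q/\J$, the representation extends to $C_r^*(G)$, and hence to $\E_0$.

Let $F_j\subset F$ be the image of $\alpha^j(\Lambda)$. For $j<m$, $F_j$ is the disjoint union of the eight cosets $\alpha^j(g_\xi)F_{j+1}$, $\xi\in\{0,1\}^3$. Choose a set $R_j$ of representatives for $F_j\backslash F$, and let $b_m$ be the projection onto $\bigoplus_j\ell^2(F_{j+1}R_j)$. It commutes with $\rho_m(\alpha(\Lambda))$, and its eight conjugates under the $\rho_m(g_\xi)$ add up to $1$. Sending $b$ to the class of $(b_m)$ proves (b).

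\emph{Two generators.} Let $a_1,\ldots,a_N$ be self-adjoint generators of the $*$-algebra generated by $G$ and $b$. In $\E=\E_1\otimes\M_N$ put
$$
u_1=\sum_{j=1}^N(j+1)\otimes e_{jj},\qquad u_2=\sum_{j=1}^Na_j\otimes e_{jj}+\sum_{j<N}1\otimes(e_{j,j+1}+e_{j+1,j}).
$$
All $1\otimes e_{ij}$ and $a_j\otimes e_{jj}$ are polynomials in $u_1,u_2$. Hence $u_1,u_2$ generate $\E$, and $h=h_1\otimes1$ is a self-adjoint polynomial in them. Property (a) follows by restricting traces to $\E_1\otimes1$, and (b) by tensoring with $\M_N$.
\end{proof}

Let $\K$ be the compact operators, with matrix units $e_{ij}$, $i,j\ge0$, and unitization $\K^+$. Put
$$
\Theta=\sum_{j\ge0}2^{-j}(e_{j,j+1}+e_{j+1,j}).
$$

\begin{lemma}\label{tail}
Let $g\ge0$ in a unital C$^*$ algebra, and put $p=1\otimes e_{00}$ and $T=g\otimes\Theta$. Then $g\otimes e_{00}\in C^*(p,T)$, and every tracial state of $C^*(p,T)$ vanishes on $g\otimes e_{00}$ and on $T^2$.
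\end{lemma}
\begin{proof}
We have $Tp=g\otimes e_{10}$ and $pT^2p=g^2\otimes e_{00}$, so $C^*(p,T)$ contains $C^*(g)\otimes e_{00}$. For $j\ge1$,
$$
T(g^j\otimes e_{j0})=2^{-j}g^{j+1}\otimes e_{j+1,0}+2^{1-j}(g^{j-1}\otimes e_{j-1,0})(g^2\otimes e_{00}).
$$
By induction the algebra contains every $g^j\otimes e_{j0}$. Multiplying on the right by $g(g^j+\varepsilon)^{-1}\otimes e_{00}$ and letting $\varepsilon\to0$, we find that it contains $g\otimes e_{j0}$.

The elements $g^2\otimes e_{jj}$ therefore all have the same trace. Their finite sums have norm $\|g\|^2$, so that trace is $0$. By the Cauchy--Schwarz inequality, the trace vanishes on $g\otimes e_{00}$ and on all $g^2\otimes e_{ij}$, hence on $T^2=g^2\otimes\Theta^2$.
\end{proof}

\subsection{The two tuples}
Fix $n\ge2$ and let $u=(u_1,u_2,0,\ldots,0)$. There are $r_0$ and $c>0$ such that $\tau_k(H(X))\ge2c$ for all $k\ge1$ and all $X\in\Gamma(u;k,r_0)$. Otherwise an ultraproduct would give an MF trace violating Lemma \ref{seed}(a).

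Let $\F$ be the universal C$^*$ algebra generated by a unital copy of $\E$ and self-adjoint contractions $s_1,\ldots,s_n$. The homotopy $s_i\mapsto ts_i$ shows that $\F$ is quasidiagonal. Choose $0<\varepsilon<1$ so small that $v=u+\varepsilon s$ satisfies
$$
H(v)\le h+c,\qquad\|P_j(v)\|<\|P_j(u)\|+1/r_0\quad(j\le r_0).
$$
Then $v_1\ge1$, and $\Gamma(v;k,r)\subset\Gamma(u;k,r_0)$ for all $k$ once $r$ is large. Hence
\begin{equation}\label{robust}
\sigma(H(v))\ge2c\qquad\text{for every MF trace $\sigma$ on }C^*(v).
\end{equation}

For $0\le t\le2$ put $\phi(t)=\min\{1,2-t\}$ and
$$
z_i(t)=\phi(t)\big(v_i\otimes e_{00}+\delta_{i2}\,(h+t)\otimes\Theta\big)\in\F\otimes\K^+,\qquad1\le i\le n,
$$
where $\delta_{i2}$ is the Kronecker symbol. Define
$$
x=z|_{[0,1]},\qquad y=z|_{[1,2]} .
$$
Polynomials have the same norms on $z$ as on $x\oplus y$, so we identify the two. The algebras $\A=C^*(x)$ and $\B=C^*(y)$ embed in $C[0,1]\otimes\F\otimes\K^+$, so they are quasidiagonal.

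\subsection{Upper bound for the summands}

\begin{proposition}\label{zero}
We have $\dt(x)=\dt(y)=0$. Moreover, the only tracial state of $\B$ is the character $y\mapsto0$.
\end{proposition}
\begin{proof}
Since $v_1\ge1$, the constant projection $p=1\otimes e_{00}$ is a continuous function of $x_1$. So $\A$ contains $px_ip=v_i\otimes e_{00}$, and also $T=g\otimes\Theta$, where $g(t)=h+t$. Let $\tau$ be an MF trace on $\A$. By Lemma \ref{tail}, $\tau(g\otimes e_{00})=\tau(T^2)=0$.

If $\tau(p)>0$, then $\sigma(a)=\tau(a\otimes e_{00})/\tau(p)$ is an MF trace on $C^*(v)$. The inequality $H(v)\otimes e_{00}\le g\otimes e_{00}+cp$ gives $\sigma(H(v))\le c$, contrary to \eqref{robust}. So $\tau(p)=0$. Thus $p$ and $T$, and with them all $x_i$, lie in $\J_{MF}(\A)$, and $d(\A)=1$.

Next let $\tau$ be an extreme tracial state of $\B$. Then $\pi_\tau$ is factorial, so its kernel is prime. For a closed interval $\Delta\subset[1,2]$, let $\I_\Delta$ be the ideal of elements of $\B$ vanishing on $\Delta$. We have $\I_{[1,2]}=0$, and $\I_{\Delta'}\I_{\Delta''}\subset\I_\Delta$ for the two halves $\Delta',\Delta''$ of $\Delta$. Repeated bisection gives intervals shrinking to a point $t_0$ whose ideals lie in $\ker\pi_\tau$. By continuity $\|\pi_\tau(a)\|\le\|a(t_0)\|$ for $a\in\B$, so $\tau$ factors through $C^*(z(t_0))$.

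If $t_0=2$, then $z(t_0)=0$. Otherwise $C^*(z(t_0))$ contains $p$ and $T=(h+t_0)\otimes\Theta$, as above. Since $h+t_0\ge1$, Lemma \ref{tail} shows that the trace vanishes on $p$ and $T^2$. In both cases $\tau(y_i^2)=0$ for all $i$. By the Krein--Milman theorem this holds for every tracial state, and $d(\B)=1$. Now apply Proposition \ref{finite}.
\end{proof}

\subsection{Lower bound for the orthogonal sum}
We combine the cone argument of \cite{BCW,Shu} with arbitrary perturbations on a subspace of almost full dimension.

\begin{proposition}\label{large}
We have $\ct(z)\ge n\log(\varepsilon/C_0)$.
\end{proposition}
\begin{proof}
Take $\theta:\E\to\Q/\J$ from Lemma \ref{seed}(b). Lift $\theta(u)$ to a self-adjoint tuple $\tilde u=[(A_m)]$ in $\Q$, with $A_m=(A_{1,m},\ldots,A_{n,m})$ self-adjoint, and let $\mathcal S=C^*(\tilde u)$. By Lemma \ref{unit} there is a positive contraction $e\in\J$ that commutes with $\mathcal S$ and acts as a unit on $\mathcal S\cap\J$.

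Lift $2e$ to matrices $0\le E_m\le2$. The matrices $(E_m-\|E_m\|_2^{1/2})_+$ lift the same element and have rank at most $k_m\|E_m\|_2$. So we may assume that $l_m=\dim\ker E_m$ satisfies $\lim_\gamma l_m/k_m=1$.

Fix $r$. Let $\Theta_L\in\M_{L+1}\subset\K$ be the compression of $\Theta$ to the indices $0,\ldots,L$. Define $z^L$ as $z$, with $\Theta_L$ in place of $\Theta$. Since $z^L\to z$ in norm, we can fix $L$ with
\begin{equation}\label{trunc}
\|P_j(z^L)\|<\|P_j(z)\|+\frac1{2r}\qquad(j\le2r).
\end{equation}
Call $S=(S_1,\ldots,S_n)$ admissible if the $S_i$ are self-adjoint contractions in $\M_{k_m}$ supported on $\ker E_m$. For such $S$, define a tuple $Z_m(S)$ in $\M_{k_m}\otimes\M_{L+1}$ with coordinates
$$
\big(\phi(E_m)^{1/2}A_{i,m}\phi(E_m)^{1/2}+\varepsilon S_i\big)\otimes e_{00}+\delta_{i2}\,\phi(E_m)E_m\otimes\Theta_L .
$$

\emph{Claim: for $\gamma$-almost all $m$, $Z_m(S)\in\Gamma(z;(L+1)k_m,2r)$ for every admissible $S$.}

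If not, choose a violating $S^{(m)}$ for $\gamma$-almost all $m$, and let $\tilde s=[(S^{(m)})]$. Then $e\tilde s_i=\tilde s_ie=0$. So $e$ is central in $\mathcal S_1=C^*(\tilde u,\tilde s,e)$, and $Z=[(Z_m(S^{(m)}))]$ has coordinates
$$
Z_i=\phi(2e)(\tilde u_i+\varepsilon\tilde s_i)\otimes e_{00}+\delta_{i2}\,2e\,\phi(2e)\otimes\Theta_L\in\mathcal S_1\otimes\M_{L+1}.
$$
Let $\rho$ be an irreducible representation of $\mathcal S_1$. Then $\rho(2e)$ is a scalar $t\in[0,2]$. If $t=2$, both $(\rho\otimes\mathrm{id})(Z)$ and $z^L(2)$ are zero.

If $t<2$, then $\rho$ vanishes on $\mathcal S\cap\J$, because $e$ is a unit for that ideal. Since $\mathcal S/(\mathcal S\cap\J)=\theta(\E)$, there is a representation $\rho'$ of $\F$ with
$$
\rho'(u)=\rho(\tilde u),\qquad\rho'(s)=\rho(\tilde s),\qquad\rho'(h)=0 .
$$
Thus $(\rho\otimes\mathrm{id})(Z)$ is the restriction of $(\rho'\otimes\mathrm{id})(z^L(t))$ to a reducing subspace. Taking the supremum over all $\rho$ gives $\|P(Z)\|\le\|P(z^L)\|$ for every polynomial $P$. With \eqref{trunc}, this contradicts the choice of the $S^{(m)}$ and proves the claim.

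The subspace
$$
(\ker E_m\otimes e_{00}\mathbb C^{L+1})\oplus(\operatorname{ran}E_m\otimes\mathbb C^{L+1})
$$
contains the ranges of all coordinates of $Z_m(S)$, so it reduces them. Its dimension is $k_m'=l_m+(L+1)(k_m-l_m)$. The restriction of $Z_m(S)$ to it has the form $T_m+(\varepsilon S\oplus0)$, with $T_m$ independent of $S$.

Pass to a subsequence along which the claim holds and $l_m/k_m\to1$. Then $l_m/k_m'\to1$, and
$$
T_m+(\Sigma_m\oplus0)\subset\Gamma(z;k_m',2r),
$$
where $\Sigma_m$ is the ball of radius $\varepsilon$ in $(\M_{l_m}^{sa})^n$. By \eqref{nbhd}, Lemma \ref{thick} and (E3),
$$
\limsup_k\chi_k(\Gamma(z;k,r))\ge\limsup_m\chi_{l_m}(\Sigma_m)\ge n\log(\varepsilon/C_0).
$$
The last bound does not depend on $r$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{counter}
For every $n\ge2$ there are $n$-tuples $x,y$, generating quasidiagonal C$^*$ algebras, such that $\dt(x)=\dt(y)=0$, $\dt(x\oplus y)=n$, and
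$$
\ct(x)=\ct(y)=-\infty<\ct(x\oplus y).
$$
\end{theorem}
\begin{proof}
Combine Propositions \ref{zero} and \ref{large} with the fact, noted after \eqref{crude}, that finite entropy forces dimension $n$.
\end{proof}

The free capacity $\kappa(x)$ is the supremum of the microstates free entropy of $x$ over all tracial states of $C^*(x)$. Voiculescu \cite{Voi} proved that $\ct\le\kappa$ and asked about equality. The same example shows that equality can fail even when norm-microstates exist.

\begin{corollary}
For every $n\ge2$ there is an $n$-tuple $x$, generating a quasidiagonal C$^*$ algebra, with $\ct(x)=-\infty<\kappa(x)$.
\end{corollary}
\begin{proof}
Take $x,y,z$ as above. An extreme tracial state of $C^*(z)$ has a prime trace kernel, so it factors through $\A$ or through $\B$. In the second case it is the character $z\mapsto0$, by Proposition \ref{zero}, and this character also factors through $\A$. Hence every tracial state of $C^*(z)$ factors through $\A$, and $\kappa(x)=\kappa(z)\ge\ct(z)>-\infty$.
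\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{BCW} N. Brown, J. Carri\'on and S. White, \emph{Decomposable approximations revisited}, in: Operator Algebras and Applications, Abel Symposia 12, Springer, 2016.

\bibitem{BO} N. Brown and N. Ozawa, \emph{C$^*$-algebras and Finite-Dimensional Approximations}, American Mathematical Society, 2008.

\bibitem{Eck} C. Eckhardt, preprint on non-MF groups, 2026; cited as [Eck26] in \cite{FSS}.

\bibitem{ELN1} G. A. Elliott, C. G. Li and Z. Niu, \emph{On generators of $C_r^*(\mathbb F_2)$}, arXiv:2609.32058.

\bibitem{ELN2} G. A. Elliott, C. G. Li and Z. Niu, \emph{On the generators of separable unital C$^*$-algebras}, arXiv:2610.17411.

\bibitem{FSS} F. Fournier-Facio, R. Sauer and E. Schesler, \emph{Higher Brin--Thompson groups are Kazhdan}, arXiv:2610.09524.

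\bibitem{HS} D. Hadwin and J. Shen, \emph{Topological free entropy dimension in unital C$^*$ algebras II: orthogonal sum of unital C$^*$-algebras}, arXiv:0708.0168.

\bibitem{KR} E. Kirchberg and M. R{\o}rdam, \emph{Central sequence C$^*$-algebras and tensorial absorption of the Jiang--Su algebra}, J. Reine Angew. Math. 695 (2014), 175--214.

\bibitem{LHLS} Q. Li, D. Hadwin, W. Li and J. Shen, \emph{MF-traces and a lower bound for the topological free entropy dimension in unital C$^*$-algebras}, J. Operator Theory 71 (2014), 15--44.

\bibitem{Shu} T. Shulman, \emph{Sections and cones}, arXiv:2507.22783.

\bibitem{Sza} S. Szarek, \emph{Metric entropy of homogeneous spaces}, Banach Center Publ. 43 (1998), 395--410.

\bibitem{VoiQD} D. Voiculescu, \emph{A note on quasi-diagonal C$^*$-algebras and homotopy}, Duke Math. J. 62 (1991), 267--271.

\bibitem{Voi} D. Voiculescu, \emph{The topological version of free entropy}, Lett. Math. Phys. 62 (2002), 71--82; arXiv:math/0209041.

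\end{thebibliography}
\end{document}
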